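\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\vF}{\overline F}

\title{A Short Proof of the Approximation Guarantees for\\
Online Assortment Optimization with Consecutive Stays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online assortment optimization in which every product has
several physical copies and every sale occupies an interval of service
slots on one copy. \citet{zlh} recently gave policies that run in
expected polynomial time and earn a fraction $(1-1/e)/2$ of the optimal
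online revenue under Markov chain choice, and $1/2$ under multinomial
logit (MNL) choice, for all capacities. We give a short, self-contained
proof of their theorem. The relaxation is an explicit linear program of
polynomial size. The factor $1/2$ comes from one correlation inequality
for optimal stopping values. The factor $1-1/e$ comes from treating the
real customer as the first of a Poisson number of customers, the rest of
whom are simulated. The proof needs no separation oracle, thinning
argument, Hall condition, or polymatroid decomposition.
\end{abstract}

\section{Introduction}

A train passenger keeps one seat for a whole journey, and a hotel guest
keeps one room for a whole stay. Each chooses only a category of seat or
room, called a \emph{product}, and the seller commits one physical
\emph{copy} of it at booking. Successive bookings break each copy's
calendar into fragments. The seller must decide which products to show
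to each customer in view of these fragments and of future demand.

\citet{hw} obtained constant-factor approximations to the optimal online
policy for this problem, with one copy per product and MNL choice. In
their framework, copies independently \emph{propose} to serve each
request, with probabilities taken from a linear program. Proposing copies
sometimes discard slots that were not sold, which keeps their states
independent. \citet{zlh} extended the framework to multiple copies and
Markov chain choice, and raised the MNL guarantee from $0.271$ to $1/2$.

Their proof must solve the relaxation, recover half of its revenue from
the proposals, and reconcile a single purchase with independent updates
of the copies. We keep this outline and give a simpler argument for each
of the three steps. The assumptions, constants, and running-time
guarantee of the theorem are unchanged.

\subsection{Literature Review}

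We draw on three lines of work.

(i) \textbf{Advance Booking.}
\citet{zhu} and \citet{rstb} study requests that must be served by a
single resource throughout an interval. The interval variables, virtual
states, and proposal rule used below are due to \citet{hw}. They also
couple an MNL purchase with independent updates at no loss, and they
handle random request types by an attenuation step that costs $1-1/e$.
The closest work is \citet{zlh}. Theorem~\ref{thm:main} is theirs, as is
its division into an extraction factor $1/2$ and a gate factor $1-1/e$.
Our Lemma~\ref{lem:visits} restates their Markov-path decomposition in
terms of visit counts. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[t]
\centering\small
\caption{The two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\begin{tabular}{@{}p{0.16\textwidth}p{0.42\textwidth}p{0.35\textwidth}@{}}
\toprule
Step & \citet{zlh} & This paper\\
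\midrule
Relaxation
& Exponentially many variables, dual separation, primal recovery
& Explicit linear program of polynomial size\\[3pt]
Factor $1/2$
& Simultaneous thinning of all products, found by an extremal argument
& One correlation inequality\\[3pt]
Coupling
& Hall conditions, priority rules computed by the ellipsoid method,
posterior sampling
& Poisson number of customers; first-success coupling for MNL\\[3pt]
Multiple copies
& Aggregation, visibility bound, conditional lifting of updates
& First proposing copy represents its product\\
\bottomrule
\end{tabular}
\end{table}

(ii) \textbf{Choice-Based Revenue Management.}
\citet{bgg} introduce the Markov chain choice model and solve its
assortment problem. \citet{ft} give compact linear programs for it. Our
stopping program is the standard one from this literature, and our choice
constraint is the flow constraint of \citet{ft} with the nonpurchase flows
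eliminated. For MNL, \citet{eh} prove a half-revenue bound under
independent availability by a threshold argument. Our argument uses no
threshold and covers every Markov chain model. Its ingredients are
classical: the representation of a stopping value as a potential
\citep{ksk} and the one-variable case of the inequality of
\citet{harris}. We prove what we need of both.

(iii) \textbf{Online Approximation and Rounding.}
\citet{ppsw} study approximation of the optimal online policy in
matching, and proposals and discarding come from \citet{bdm,bdpsw}. The
constant $1-1/e$ is that of single-item contention resolution \citep{fv}.
Poisson variables are a known tool in contention resolution; see, for
example, \citet{bz}. Here the customer selects the winner, and we use
Poisson sampling to build an independent set of updates around that
choice.

\subsection{Main Results and Contributions}

Our contribution is a new proof of Theorem~\ref{thm:main}, with three
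parts.

\begin{itemize}[leftmargin=12pt]
\item \textbf{An explicit relaxation.}
Only $M$ inequalities per period are needed to describe substitution
among $M$ products. We put them directly into the linear program
(Section~\ref{sec:lp}).

\item \textbf{Revenue extraction by correlation.}
We write the revenue of the selected assortment as a sum of contributions
from the copies. Each contribution can only fall when another copy
proposes. This gives the factor $1/2$ for all capacities in a single
calculation (Section~\ref{sec:static}).

\item \textbf{A direct purchase--update coupling.}
A Poisson number of customers buys the products in independent
quantities. We let the real customer be the first of them and offer
nothing when the number is zero. This one draw supplies both the gate and
the coupling (Section~\ref{sec:coupling}).
\end{itemize}

Section~\ref{sec:policy} completes the proof. Beyond elementary
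probability, we use only that rational linear systems and linear programs
are solvable in polynomial time. The appendix, which the proof does not
use, extends the Markov guarantee to random request types. We do not
revisit the other results of \citet{zlh}, such as their sharpness
examples and their bound for a zero outside option.

\section{Model and Benchmark}

\subsection{Multi-Capacity System and Consecutive Stays}

\textbf{Products and copies.}
There are products $\cM=\{1,\dots,M\}$, service slots
$\cN=\{1,\dots,N\}$, and booking periods $t=1,\dots,T$. Product $i$ has
$C_i$ copies. At most $T$ of them are ever used, and unused copies are
interchangeable, so we may assume $C_i\le T$. List all copies in a fixed
order, index them by $k$ or $\ell$, and let $i(k)$ be the product of copy
$k$. \emph{In a quantity indexed by products, a copy stands for its
product}; for example, $r_{tk}$ means $r_{t,i(k)}$. The free slots of copy
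$k$ at the start of period $t$ form the set $F_{tk}$, with $F_{1k}=\cN$.

\textbf{Sequence of events.}
Period $t$ has a known nonempty interval $I_t\subseteq\cN$. The platform
first selects an assortment $S_t$ of products, each of which must have a
copy $k$ with $I_t\subseteq F_{tk}$. A customer then arrives with
probability $p_t\in(0,1]$. She buys product $i$ with probability
$\phi_{ti}(S_t)$, which is zero for $i\notin S_t$, and buys nothing with
the remaining probability. A sale of $i$ earns $r_{ti}\ge0$, and the
platform removes $I_t$ from the free set of one copy of $i$ that contains
it. The customers' arrival and choice randomness is independent across
periods and of the platform's randomness. All parameters are known in
advance and, for statements about running time, are rational.

\subsection{Markov Chain Choice}

We omit the index $t$ when the period is fixed. The customer follows a
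Markov chain on $\cM\cup\{0\}$, in which the no-purchase state $0$ is
absorbing, and selects the first state of $S\cup\{0\}$ that she visits.
Let $\lambda$ and $Q$ be the initial distribution and transition matrix
restricted to $\cM$. The product states are transient, so we can define
\[
G:=\sum_{n\ge0}Q^n=(\mathrm{Id}-Q)^{-1},\qquad
g_j:=\sum_{i}\lambda_iG_{ij},\qquad
a_j:=\phi_j(\{j\}).
\]
For a chain that runs until absorption, $G_{ij}$ is the expected number
of visits to $j$ from $i$, and $g_j$ is the expected number from the
initial distribution. Note that $G_{jj}\ge1$.

\begin{lemma}[Visit counts]\label{lem:visits}
For every assortment $S$ and product $j$,
\[
\sum_i\phi_i(S)\,G_{ij}\le g_j,
\qquad\text{with equality if } j\in S.
\]
In particular, $a_jG_{jj}=g_j$ and $\phi_j(S)\le a_j$.
\end{lemma}

\begin{proof}
Let the chain run until absorption. By the strong Markov property, the
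left side is the expected number of visits to $j$ at or after the first
entry into $S$. If $j\in S$, this includes every visit. Taking $S=\{j\}$
gives $a_jG_{jj}=g_j$. For general $S$, the term $i=j$ gives
$\phi_j(S)G_{jj}\le g_j=a_jG_{jj}$.
\end{proof}

\textbf{MNL special case.}
With the positive outside-option weight normalized to one, MNL has
$\phi_i(S)=u_i/(1+\sum_{j\in S}u_j)$ for $i\in S$, so $a_i=u_i/(1+u_i)$.
This is the chain that, until absorption, draws each state independently
with probabilities proportional to $(1,u_1,\dots,u_M)$.

\subsection{Performance Benchmark and Main Result}

Let $V^{\rm on}$ be the supremum of the expected revenue over all
feasible nonanticipative policies. These policies may be randomized and
have no computational limits.

\begin{theorem}[Zhang, Li, and Huh]\label{thm:main}
For arbitrary capacities, there are feasible nonanticipative policies
whose expected revenue is at least
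\begin{enumerate}[label=(\roman*)]
\item $\frac{1-1/e}{2}\,V^{\rm on}$ under Markov chain choice;
\item $\frac12\,V^{\rm on}$ under MNL choice with a positive
outside-option weight in every period.
\end{enumerate}
Both can be implemented exactly in expected time polynomial in $T,N,M$
and the input size.
\end{theorem}

\section{Sales-Based Fluid Relaxation}\label{sec:lp}

Let $K$ and $L$ range over the nonempty intervals of $\cN$, and write
$K\sim F$ if $K$ is a maximal interval contained in $F$. The variable
$x_{tk}(K)$ represents the probability that $K\sim F_{tk}$. The variable
$y_{tk}(K)$ represents the probability that, in addition, request $t$ is
served from this interval of copy $k$. Define
\[
\LP:=\max_{x,y\ge0}\ \sum_{t,k,K}r_{tk}\,y_{tk}(K)
\]
subject to the following constraints, for all values of the free indices:
\begin{align}
\sum_{k,K}y_{tk}(K)\,G_{tkj}&\le p_t\,g_{tj},
\label{eq:choice}\\
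y_{tk}(K)&\le p_t\,a_{tk}\,x_{tk}(K)\,\one\{I_t\subseteq K\},
\label{eq:cap}\\
x_{t+1,k}(K)&=x_{tk}(K)-y_{tk}(K)
+\sum_{L\supseteq I_t:\;K\sim L\setminus I_t}y_{tk}(L)
\qquad(t<T),
\label{eq:balance}\\
x_{1k}(K)&=\one\{K=\cN\}.
\label{eq:initial}
\end{align}
There are $O(T^2MN^2)$ variables and constraints. The program is feasible
with $y=0$, and \eqref{eq:choice} bounds $y$, so an optimal solution
exists.

We apply the next observation first to actual free sets and later to
virtual ones. A \emph{cut} in period $t$ is the removal of $I_t$ from a
set that contains it.

\begin{lemma}[Interval balance]\label{lem:balance}
Let $(F_t)$ be a random sequence of sets that starts at $\cN$ and changes
only by cuts. Then
\[
x_t(K):=\Prb(K\sim F_t),\qquad
y_t(K):=\Prb(K\sim F_t,\ I_t\subseteq K,\ \text{cut in period }t)
\]
satisfy \eqref{eq:balance} and \eqref{eq:initial}.
\end{lemma}

\begin{proof}
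A cut destroys the unique maximal interval $L\supseteq I_t$, creates the
maximal intervals of $L\setminus I_t$, and leaves the others intact. Thus
\eqref{eq:balance} holds for the indicators of these events, and we take
expectations. Equation \eqref{eq:initial} holds because $F_1=\cN$.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
$V^{\rm on}\le\LP$.
\end{proposition}

\begin{proof}
Given a feasible policy, define $x,y$ by applying Lemma~\ref{lem:balance}
to each copy. Conditional on the past and on $S_t$, product $i$ is sold
with probability $p_t\phi_{ti}(S_t)\le p_ta_{ti}$. The event
$K\sim F_{tk}$ is determined by the past, so \eqref{eq:cap} holds. Every
sale uses exactly one maximal interval of one copy, so
\[
\sum_{k:\,i(k)=i}\ \sum_K y_{tk}(K)=p_t\,\E[\phi_{ti}(S_t)].
\]
Hence the objective equals the policy's expected revenue, and
Lemma~\ref{lem:visits} gives \eqref{eq:choice}.
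\end{proof}

\section{Revenue Extraction under Markov Chain Choice}\label{sec:static}

Fix a period, and let $R(S):=\sum_ir_i\phi_i(S)$. In the next theorem,
$B_k=1$ means that copy $k$ proposes. The first proposing copy of a
product is called its \emph{leader}.

\begin{theorem}[Half-revenue extraction]\label{thm:half}
There is a rule $P\mapsto S(P)\subseteq P$, computable by a linear
program with $M$ variables and $2M$ constraints, with the following
property. Let $B_k\sim\operatorname{Bernoulli}(\rho_k)$ be independent,
and suppose that
\begin{equation}\label{eq:load}
\sum_k a_k\rho_k\,G_{kj}\le g_j,\qquad j\in\cM.
\end{equation}
Then $P:=\{i(k):B_k=1\}$ satisfies
$\E[R(S(P))]\ge\frac12\sum_kr_ka_k\rho_k$.
\end{theorem}

\subsection{Stopping Values}

For $P\subseteq\cM$, let $v^P$ minimize $\sum_jv_j$ subject to
\begin{equation}\label{eq:stop}
v_j\ge(Qv)_j,\qquad v_j\ge r_j\one\{j\in P\},\qquad j\in\cM.
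\end{equation}
A minimizer exists because the constant vector $\max_ir_i$ is feasible and
all feasible vectors are nonnegative. Define
\[
d^P:=v^P-Qv^P,\qquad S(P):=\{j:d^P_j>0\}.
\]
Then $v^P=Gd^P$. We may read $d_j^P$ as the gain from stopping the
customer at $j$.

\begin{lemma}[Stopping values]\label{lem:stop}
The vector $v^P$ is unique and nondecreasing in $P$. Moreover,
\[
d^P_j=\one\{j\in P\}\bigl(r_j-(Qv^P)_j\bigr)^+
\qquad\text{and}\qquad
R(S(P))=\sum_jg_jd^P_j.
\]
\end{lemma}

\begin{proof}
Since $Q\ge0$, the coordinatewise minimum of two solutions of
\eqref{eq:stop} is a solution. So $v^P$ is the least solution. Enlarging
$P$ tightens the constraints and therefore cannot lower $v^P$.

One of the two constraints indexed by $j$ is tight, since otherwise
$v^P_j$ could be lowered. Thus
$v^P_j=\max\{(Qv^P)_j,\,r_j\one\{j\in P\}\}$. This gives the formula for
$d^P$, and shows that $S:=S(P)$ lies in $P$ and that $v^P_i=r_i$ on $S$.
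By the equality case of Lemma~\ref{lem:visits},
\[
R(S)=\sum_i\phi_i(S)\,v^P_i
=\sum_{j\in S}d^P_j\sum_i\phi_i(S)\,G_{ij}
=\sum_jg_jd^P_j.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:half}}

\begin{proof}
Assign each product's gain to its leader by setting
\[
D_k:=\one\{k\text{ is a leader}\}\,\bigl(r_k-(Qv^P)_k\bigr)^+.
\]
By Lemma~\ref{lem:stop}, $d_j^P=\sum_{k:\,i(k)=j}D_k$, and so
\[
v^P_\ell=\sum_kG_{\ell k}D_k,\qquad R(S(P))=\sum_kg_kD_k.
\]
Let $\ell\ne k$. Changing $B_\ell$ from $0$ to $1$ cannot make $k$ a
leader and cannot lower $v^P$, so it cannot raise $D_k$. Write
$D_k^{(\ell)}$ for the value of $D_k$ with $B_\ell$ set to $1$. Then
$D_k^{(\ell)}\le D_k$, and $D_k^{(\ell)}$ is independent of $B_\ell$.
Therefore
\[
\E[B_\ell D_k]=\rho_\ell\,\E[D_k^{(\ell)}]\le\rho_\ell\,\E[D_k].
\]
For $\ell=k$ we have $B_kD_k=D_k$. Since $r_\ell\le v^P_\ell$ whenever
$B_\ell=1$,
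\begin{align*}
\sum_\ell r_\ell a_\ell\rho_\ell
&\le\sum_\ell a_\ell\,\E[B_\ell\,v^P_\ell]
=\sum_{k,\ell}a_\ell\,G_{\ell k}\,\E[B_\ell D_k]\\
&\le\sum_k\Bigl(a_kG_{kk}
+\sum_{\ell\ne k}a_\ell\rho_\ell\,G_{\ell k}\Bigr)\E[D_k]
\le2\sum_kg_k\,\E[D_k]
=2\,\E[R(S(P))].
\end{align*}
The last inequality uses $a_kG_{kk}=g_k$ and \eqref{eq:load}.
\end{proof}

\section{Purchase--Update Coupling}\label{sec:coupling}

Theorem~\ref{thm:half} needs independent proposals, but sales are
dependent because a customer buys at most one product. We therefore embed
the sale in a random set of independent updates. From now on,
$\gamma:=1-1/e$ under Markov chain choice and $\gamma:=1$ under MNL.

\begin{proposition}[Coupling]\label{prop:coupling}
Fix a period, a set $A$ of proposing copies, and an assortment
$S\subseteq\{i(k):k\in A\}$. There is a procedure that, before the
arrival, selects $S$ with probability $\gamma$ and $\varnothing$
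otherwise. After observing the outcome, it returns a set $U\subseteq A$
such that:
\begin{enumerate}[label=(\alph*)]
\item if a product is sold, then its leader belongs to $U$;
\item over the joint randomness of the customer and the procedure, $U$
contains each $k\in A$ independently with probability $pa_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Number the leaders of the products in $S$ as $1,\dots,m$. When $S$ is
selected, let $J$ be the leader of the product sold, with $J=0$ if there
is no arrival or no sale. Put $q_k:=\Prb(J=k)=p\phi_k(S)\le pa_k$ for
$1\le k\le m$.

It suffices to \emph{mark} leaders independently, with known
probabilities $\mu_k\le pa_k$ and $\mu_k<1$, so that the leader of a sold
product is always marked. Indeed, set $\mu_k:=0$ for the other copies in
$A$. Put all marked copies in $U$, and add each unmarked $k\in A$
independently with probability
\begin{equation}\label{eq:topup}
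\frac{pa_k-\mu_k}{1-\mu_k}.
\end{equation}
Then (a) and (b) hold.

\textit{Markov chain choice.}
Draw $Z\sim\operatorname{Poisson}(1)$. If $Z=0$, select $\varnothing$ and
mark nothing. Otherwise, which has probability $1-1/e$, select $S$ and let
$J_1$ be the real outcome. Simulate independent outcomes $J_2,\dots,J_Z$
with the law of $J$, and mark every leader among $J_1,\dots,J_Z$.

Given $Z$, these $Z$ outcomes are independent with the law of $J$. If
$Z_k$ counts those equal to $k$, then
\[
\E\Bigl[\prod_{k=1}^m s_k^{Z_k}\Bigr]
=\E\Bigl[\Bigl(1+\sum_{k=1}^m q_k(s_k-1)\Bigr)^{Z}\Bigr]
=\prod_{k=1}^m e^{q_k(s_k-1)}.
\]
So the $Z_k$ are independent Poisson variables with means $q_k$. The marks
are therefore independent, with $\mu_k=1-e^{-q_k}\le q_k\le pa_k$.

\textit{MNL choice.}
Always select $S$, and put
\[
\mu_k:=\frac{q_k}{1-\sum_{\ell<k}q_\ell}
=\frac{pu_k}{1+\sum_{\ell\le m}u_\ell-p\sum_{\ell<k}u_\ell}
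\le\frac{pu_k}{1+u_k}=pa_k.
\]
If $J=0$, mark nothing. Otherwise mark $J$, mark no earlier leader, and
mark each $k>J$ independently with probability $\mu_k$.

By telescoping, $q_k=\mu_k\prod_{\ell<k}(1-\mu_\ell)$. So $J$ has the law
of the first success in independent trials with probabilities
$\mu_1,\dots,\mu_m$, where $0$ means no success. Our rule samples these
trials conditional on their first success. Hence the marks are
independent with probabilities $\mu_k$.
\end{proof}

\section{Online Policy and Performance Guarantees}\label{sec:policy}

\subsection{Online Policy}

Compute an optimal solution $(x,y)$ of the relaxation. Give each copy a
\emph{virtual} free set $\vF_{tk}$, with $\vF_{1k}=\cN$. In each period
$t$, do the following.
\begin{enumerate}
\item Each copy $k$ that has an interval $K\sim\vF_{tk}$ containing $I_t$
proposes, independently, with probability
\[
\pi_{tk}(K):=\frac{y_{tk}(K)}{p_t\,a_{tk}\,x_{tk}(K)},
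\qquad\text{where }0/0:=0.
\]
No other copy proposes.
\item Let $P_t$ be the set of products with a proposing copy. Run the
procedure of Proposition~\ref{prop:coupling} with the assortment $S(P_t)$
of Theorem~\ref{thm:half}, obtaining $U_t$.
\item Assign any sale to the leader of the product sold. Remove $I_t$ from
the virtual set of every copy in $U_t$.
\end{enumerate}
By \eqref{eq:cap}, each $\pi_{tk}(K)$ is a probability, it vanishes unless
$I_t\subseteq K$, and
\begin{equation}\label{eq:flow}
p_t\,a_{tk}\,x_{tk}(K)\,\pi_{tk}(K)=y_{tk}(K)
\end{equation}
holds even when the denominator is zero.

\subsection{State Invariants and Physical Feasibility}

\begin{proposition}[Invariants]\label{prop:invariants}
The policy is feasible. For each $t\le T$, the sets $\vF_{tk}$ are
independent across copies, and $\Prb(K\sim\vF_{tk})=x_{tk}(K)$ for all
$k$ and $K$.
\end{proposition}

\begin{proof}
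By Proposition~\ref{prop:coupling}(a), any slots removed from an actual
free set are also removed from the virtual one. So
$\vF_{tk}\subseteq F_{tk}$ at all times. Every proposing copy can thus
serve the request, which proves feasibility.

The other claims hold at $t=1$. Assume that they hold at $t<T$, and
condition on the current virtual sets. Let $B_k$ indicate that copy $k$
proposes. By Proposition~\ref{prop:coupling}(b), the vector
$(\one\{k\in U_t\})_k$ has the law of $(B_k\xi_k)_k$, where the
$\xi_k\sim\operatorname{Bernoulli}(p_ta_{tk})$ are fresh independent
coins. So the copies are cut independently, each with a probability that
depends only on its own virtual set. This preserves independence.

By \eqref{eq:flow}, the event that $K\sim\vF_{tk}$, $I_t\subseteq K$, and
copy $k$ is cut has probability $y_{tk}(K)$. Lemma~\ref{lem:balance} and
\eqref{eq:balance} now give $\Prb(K\sim\vF_{t+1,k})=x_{t+1,k}(K)$.
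\end{proof}

\subsection{Approximation Guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:invariants}, the period-$t$ proposals are
independent, with probabilities
$\rho_{tk}=\sum_Kx_{tk}(K)\pi_{tk}(K)$. Equation \eqref{eq:flow} gives
$p_ta_{tk}\rho_{tk}=\sum_Ky_{tk}(K)$, so \eqref{eq:choice} is exactly the
hypothesis \eqref{eq:load}. Given the proposals, $S(P_t)$ is selected with
probability $\gamma$, independently of the arrival. By
Theorem~\ref{thm:half} and Proposition~\ref{prop:upper}, the expected
revenue is
\[
\gamma\sum_tp_t\,\E[R_t(S(P_t))]
\ \ge\ \frac\gamma2\sum_{t,k}r_{tk}\,p_ta_{tk}\rho_{tk}
\ =\ \frac\gamma2\,\LP
\ \ge\ \frac\gamma2\,V^{\rm on}.
\]
The two values of $\gamma$ give (i) and (ii).

\textit{Running time.}
The quantities $G_t$, $g_t$, $a_t$, and $\phi_t(S)$ come from rational
linear systems. The policy solves one linear program of polynomial size in
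advance, and the program \eqref{eq:stop} once per period. It remains to
implement the random draws exactly.

To flip a coin of bias $\theta$, reveal the bits of a uniform random number
until its comparison with $\theta$ is decided. More than $b$ bits are
needed with probability $O(2^{-b})$. The expected time is therefore
polynomial whenever $\theta$ can be approximated to within $2^{-b}$ in time
polynomial in $b$ and the input size. This covers rational biases, and
hence the simulated outcomes. By the exponential series, it also covers
\eqref{eq:topup} in the Markov case, where the bias is
$1-(1-pa_k)e^{q_k}$ for a leader $k$ of a product in $S$.

To draw $Z$, sample $n\ge0$ with probability $2^{-n-1}$, accept it with
probability $2^{n-1}/n!\le1$, and repeat until acceptance. A round outputs
$n$ with probability $1/(4\,n!)$. So the result is
$\operatorname{Poisson}(1)$, and the expected number of rounds is $4/e$.
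Finally, the expected number of simulated outcomes per period is at most
$\E[Z]=1$.
\end{proof}

\section{Conclusion}

Both constants in the theorem of \citet{zlh} have short explanations. The
factor $2$ is the sum of two terms, each at most $g_k$: one from copy $k$
itself and one from all other copies. The factor $1-1/e$ is the
probability that a Poisson variable of mean one is positive. Our argument
does not settle whether an efficient policy can reach $1/2$ for every
Markov chain model.

\appendix
\section{Random Request Types}

Suppose that the customer in period $t$ has type $\omega$, from an explicit
finite list, with probability $p_{t\omega}>0$. No one arrives with the
remaining probability, and periods are independent. The type determines
the interval, revenues, and Markov chain, and is observed before the
assortment is chosen. For MNL choice and single copies, \citet{hw} obtain
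the guarantee $0.171$ in this setting.

\begin{proposition}[Random types]
Theorem~\ref{thm:main}(i), with its guarantee $(1-1/e)/2>0.316$, also
holds for random request types.
\end{proposition}

\begin{proof}
\textit{Step 1: Relaxation and proposals.}
Index $y$ and the constraints \eqref{eq:choice}--\eqref{eq:cap} by type.
Sum the objective and the $y$-terms of \eqref{eq:balance} over types, each
with its own requested interval. The proofs of Lemma~\ref{lem:balance} and
Proposition~\ref{prop:upper} apply once every cut and sale is labeled by
its type. In each period, draw proposals $B_{k\omega}$ for every type as in
step~1 of the policy, with fresh coins, and compute that type's leaders and
assortment $S_\omega$. Condition on the past and on these proposals.

\textit{Step 2: Coupling.}
When each type is offered its assortment, the outcome is either no sale or
a pair $(k,\omega)$ of a leader and a type. This pair has probability
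$q_{k\omega}\le b_{k\omega}:=p_\omega a_{\omega k}B_{k\omega}$. Generate
$Z\sim\operatorname{Poisson}(1)$ outcomes as in
Proposition~\ref{prop:coupling}, with the real one first. Mark each copy
with the type of the first outcome that involves it, if there is one. A
copy that is really sold is then marked with the real type.

The numbers of outcomes involving different copies are independent Poisson
variables with means $q_k:=\sum_\omega q_{k\omega}$. Given the sequence of
copies, the types are independent, each with a law that depends only on its
copy. So the marks are independent across copies, and $k$ has mark $\omega$
with probability
\[
\mu_{k\omega}=(1-e^{-q_k})\,q_{k\omega}/q_k\le b_{k\omega},
\]
read as zero if $q_k=0$. Independently give each unmarked copy $k$ the mark
$\omega$ with probability
$(b_{k\omega}-\mu_{k\omega})/(1-\sum_{\omega'}\mu_{k\omega'})$. These
probabilities sum to at most one because $\sum_\omega b_{k\omega}\le1$. Now
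$k$ has mark $\omega$ with probability $b_{k\omega}$, independently across
copies. Remove the interval of that type from its virtual set.

\textit{Step 3: Guarantee.}
Virtual sets remain inside actual ones. Each copy again moves
independently, by a rule that depends only on its own virtual set, and
\eqref{eq:flow} holds for each type. So the induction of
Proposition~\ref{prop:invariants} applies. Using Theorem~\ref{thm:half} for
each period and type gives revenue at least $(1-1/e)\,\LP/2$. The new
probabilities are affine in $e^{q_k}$ with rational coefficients, so they
can be sampled exactly as before.
\end{proof}

\end{document}
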